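\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=2.5cm,bottom=2.5cm,right=2cm,left=2cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hh}{\mathsf{h}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\dist}{dist}

\title{Basin of attraction and position of the shock layers\\ in viscous Burgers type equations with infinite mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study viscous conservation laws whose flux behaves like $|u|^q/q$ near $0$, for data with
non integrable tails $\kappa_\pm|x|^{-\alpha}$, in the whole range where transport dominates.
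We give a necessary and sufficient condition on a bounded initial datum for the rescaled solution
to converge uniformly on the line, shock layers included, to the profile attached to these tails.
There is no restriction on the size or the sign of the datum, and the flux need not be convex.
For the flux $u^2/2+J(u)$ and every $\alpha\in\,]0,1[$ we also compute the position of each layer,
with an error which is small compared to its width, by means of an approximate Hopf-Cole formula.
In particular, a cubic term $J$ can be neglected if and only if $\alpha>1/2$.
\end{abstract}

\section{Introduction and presentation of the results}

This paper describes, for large times, the solutions of
\begin{equation}\label{eq}
\left\{\begin{array}{l}
\partial_tu-\partial_x^2u+\partial_x(f(u))=0\\
u_{|t=0}=u_0\in L^\infty(\R)
\end{array}\right.
\end{equation}
when $u_0$ resembles $\kappa_\pm|x|^{-\alpha}$ near $\pm\infty$. The flux is of class $C^1$, with $f(0)=0$
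and $f'$ locally H\"older continuous. Unless stated otherwise, we assume that
\begin{equation}\label{flux}
f'(u)=|u|^{q-2}u\,(1+o_{u\to0}(1)),\qquad q>1,\qquad \alpha\in\,]0,1[,\qquad \alpha(q-1)<1,
\end{equation}
and we set $\beta:=\frac{\alpha}{1+\alpha(q-1)}$. The main example is $f(u)=\frac{u^2}2+J(u)$ with $J$ smooth and
$J(u)=O(u^3)$ near $0$. There $q=2$, $\beta=\frac\alpha{1+\alpha}$, and all $\alpha\in\,]0,1[$ are allowed.

The case of integrable data is classical, see \cite{Hopf}, \cite{EZ}, \cite{EVZ}. For $q=2$ and
$\kappa_\pm>0$, Ghoul, Masmoudi and Pacherie \cite{GMP} found that the tails $\kappa_\pm|x|^{-\alpha}$ lead to the
decay $t^{-\beta}$, instead of the rate $t^{-\alpha/2}$ of the heat equation. They built a profile containing a thin
layer. Their main result, \cite[Theorem 1.4]{GMP}, is a stability statement in $L^\infty(\R)$, layer included, for
small and localized perturbations of this profile at a large initial time. It requires $\alpha>\frac14$ if $J=0$,
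and $\alpha>\frac23$ otherwise \cite[Proposition 1.5]{GMP}. When $J=0$, the Hopf-Cole formula gives the
decay rate and the discontinuous limit for classes of large data \cite{GMP2}, and finer information near the
discontinuity \cite{DP}.

Recently, De Nitti, Ignat and Quir\'os \cite{DIQ} treated the odd flux $|u|^{q-1}u$ for all bounded data with
$|x|^\alpha u_0\to\kappa_\pm$. For $\alpha(q-1)<1$ they obtain the rate $t^{-\beta}$ and the convergence to a
self-similar entropy solution in $L^{1/\alpha,\infty}$ and in $L^p$, $\frac1\alpha<p<\infty$. These norms do not see
the layers, and even fluxes are left aside there. For the vanishing viscosity problem, layers are described in
\cite{GX} and \cite{BCS}. The latter work assumes a uniformly convex flux and $C^1$ convergence of the data at the foot
of the characteristics, and gives the layer up to an unspecified translation.

We characterize here the data for which the uniform asymptotics hold, and we locate the layers.
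The decay rate alone already admits a simple characterization.

\begin{theorem}\label{thdecay}
Assume \eqref{flux} and let $u_0\in L^\infty(\R)$. The solution of \eqref{eq} satisfies
\begin{equation}\label{decay}
\sup_{t>0}t^\beta\|u(\cdot,t)\|_{L^\infty(\R)}<+\infty
\end{equation}
if and only if there exists $K>0$ such that
\begin{equation}\label{holder}
\Big|\int_Iu_0\Big|\leqslant K|I|^{1-\alpha}\quad\text{for every bounded interval }I.
\end{equation}
\end{theorem}

\subsection{The profile and its basin of attraction}

\subsubsection{The rescaled problem and the case $\eps=0$}

The length, the amplitude and the effective viscosity at time $t$ are
\[
\ell(t):=t^{\frac1{1+\alpha(q-1)}},\qquad \delta(t):=\ell^{-\alpha}=t^{-\beta},\qquad \eps(t):=t\,\ell^{-2}.
\]
They satisfy $t\delta^{q-1}=\ell$, $t\delta^q=\ell^{1-\alpha}$, and $\eps(t)\to0$ when $t\to+\infty$.
Let $F(p):=|p|^q/q$, and let $F^*$ be its Legendre transform. Given $\kappa_+,\kappa_-\in\R$, the primitive of the
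tails is
\[
\Phi(y):=\pm\frac{\kappa_\pm}{1-\alpha}|y|^{1-\alpha}\quad\text{for }\pm y\geqslant0 .
\]
The problem without viscosity is solved by the Hopf-Lax formula
\begin{equation}\label{HL}
V(z):=\min_{y\in\R}\big(F^*(z-y)+\Phi(y)\big),\qquad h:=V'.
\end{equation}
We check in Lemma \ref{lemh} that $h$ is bounded, tends to $0$ at $\pm\infty$, and is continuous outside of a set
$\Sigma$ of at most two points. At $\sigma\in\Sigma$ there are exactly two minimizers $y_l<y_r$, and $h$ jumps down from
$h_l=(F^*)'(\sigma-y_l)$ to $h_r=(F^*)'(\sigma-y_r)$. If $\kappa_+\kappa_-\neq0$, there are two jumps when
$\kappa_-<0<\kappa_+$, and one otherwise.

\subsubsection{The profile for small $\eps>0$}

For $\sigma\in\Sigma$, let $S_\sigma$ be the viscous shock, decreasing from $h_l$ to $h_r$, defined by
\[
S_\sigma'=\Gamma_\sigma(S_\sigma),\qquad S_\sigma(0)=\frac{h_l+h_r}2,\qquad
\Gamma_\sigma(p):=F(p)-F(h_r)-\frac{F(h_l)-F(h_r)}{h_l-h_r}(p-h_r).
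\]
Given $\zeta=(\zeta_\sigma)_{\sigma\in\Sigma}$, we replace each jump of $h$ by a layer of width $\eps$ centered at
$\zeta_\sigma$:
\[
H_{\eps,\zeta}(z):=h(z)+\sum_{\sigma\in\Sigma}\Big(S_\sigma\Big(\frac{z-\zeta_\sigma}\eps\Big)
-h(\sigma^-)\mathbf 1_{z<\sigma}-h(\sigma^+)\mathbf 1_{z>\sigma}\Big).
\]
This function extends continuously to $\R$.

\subsubsection{Global stability of the profile}

\begin{theorem}\label{thbasin}
Assume \eqref{flux}, and let $\kappa_+,\kappa_-\in\R$ and $u_0\in L^\infty(\R)$. The following are equivalent.
\begin{enumerate}
\item[(i)] The supremum being taken over intervals,
\begin{equation}\label{basin}
\sup_{|I|\leqslant L}\Big|\int_I(u_0-\Phi')\Big|=o_{L\to+\infty}(L^{1-\alpha}).
\end{equation}
\item[(ii)] There exist functions $\zeta_\sigma(t)\to\sigma$, $\sigma\in\Sigma$, such that the solution of \eqref{eq}
satisfies
\begin{equation}\label{conv}
\sup_{z\in\R}\big|t^\beta u(\ell(t)z,t)-H_{\eps(t),\zeta(t)}(z)\big|=o_{t\to+\infty}(1).
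\end{equation}
\end{enumerate}
\end{theorem}

The proof occupies Section \ref{secstab}. We add a few comments.
\begin{itemize}
\item Condition \eqref{basin} holds for every bounded $u_0$ with $|x|^\alpha u_0\to\kappa_\pm$ at $\pm\infty$. It is
preserved if one adds any function of $L^\infty\cap L^p$ with $1\leqslant p\leqslant\frac1\alpha$ (cut it at a large
radius and use H\"older's inequality). One can also add any bounded function with a bounded primitive, such as a periodic
function with mean zero. Thus $u_0$ does not have to decay.
\item The theorem contains the sharp constant in \eqref{decay}: $t^\beta\|u(\cdot,t)\|_{L^\infty}\to\|h\|_{L^\infty}$.
\item Other signs of $\kappa_\pm$ and other powers $q$ are raised as open problems in \cite[Section 1.3]{GMP}. We find
in particular that the profile with two layers, for $\kappa_-<0<\kappa_+$, is as stable as the others.
\item The convergence \eqref{conv} also holds for the odd flux $|u|^{q-1}u/q$ and all bounded, possibly sign-changing,
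data with $|x|^\alpha u_0\to\kappa_\pm\geqslant0$, see subsection \ref{secodd}. For these tails, this is the
$L^\infty$ counterpart of \cite[Theorem 1.1(c)]{DIQ}.
\end{itemize}

The proof follows the characteristics backward in time, with a Brownian noise. This is the stochastic control
representation of Fleming \cite{Fl}, or equivalently the adjoint method of Evans \cite{Ev}. The paths almost minimize
\eqref{HL}, so along a path starting near a jump, $u$ is close to one of the two end states most of the time. Both $u$ and
the total flux $f(u)-\partial_xu$ are martingales along these paths. Hence, after rescaling, the point
$(u,f(u)-\partial_xu)$ lies near a chord of the graph of $F$, and this is the equation of $S_\sigma$. Recognizing a
viscous shock from this chord is an idea used in \cite{BD}, \cite{GS} and \cite{BCS}.

\subsection{Position of the layers for the flux $\frac{u^2}2+J(u)$}

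Suppose now that $q=2$, that $f$ is smooth near $0$ and that $\kappa_+\kappa_-\neq0$. Let $\Lambda$ be the Legendre
transform of $f$ near $0$, and
\[
\Lambda_\delta(\xi):=\delta^{-2}\Lambda(\delta\xi)=\xi^2\int_0^1(1-s)\Lambda''(s\delta\xi)\,ds,\qquad
\Lambda_0(\xi)=\frac{\xi^2}2.
\]
Take $\sigma\in\Sigma$, $i\in\{l,r\}$ and $(z,\delta)$ close to $(\sigma,0)$. If $y_i\neq0$, then $1+\Phi''(y_i)>0$ by
Lemma \ref{lemh}, and we let $V_i(z,\delta)$ be the minimum of $\Lambda_\delta(z-y)+\Phi(y)$ for $y$ near $y_i$. If
$y_i=0$, we let $V_i(z,\delta):=\Lambda_\delta(z)$. These functions are smooth, and $\partial_zV_i(\sigma,0)=h_i$. The
implicit function theorem gives a smooth function $Z_\sigma$ with
\[
V_l(Z_\sigma(\delta),\delta)=V_r(Z_\sigma(\delta),\delta),\qquad Z_\sigma(0)=\sigma .
\]
It does not depend on $u_0$, and it is constant if $J=0$. Finally, $U$ denotes the primitive of $u$ which solves
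$\partial_tU=\partial_xu-f(u)$, with initial value $U_0(x):=\int_0^xu_0$.

\begin{theorem}\label{thpos}
In this setting, take any $\alpha\in\,]0,1[$ and any $u_0\in L^\infty(\R)$ for which the limits
\[
c_\pm:=\lim_{x\to\pm\infty}\int_0^x(u_0-\Phi')
\]
exist in $\R$. If $\kappa_-<0<\kappa_+$, then $m:=\lim_{t\to+\infty}\int_\R e^{-U(x,t)/2}dx$ exists in $]0,+\infty[$.
In all cases, \eqref{conv} holds with
\begin{equation}\label{pos}
\zeta_\sigma(t)=Z_\sigma(\delta(t))+\eps(t)\,\frac{b_r-b_l}{h_l-h_r},\qquad
b_i:=\begin{cases}c_\pm+\ln(1+\Phi''(y_i))&\text{if }\pm y_i>0,\\ \ln(4\pi t/m^2)&\text{if }y_i=0.\end{cases}
\end{equation}
\end{theorem}

The case $y_i=0$ occurs only when $\kappa_-<0<\kappa_+$. Both layers are then displaced towards the origin by a number of
widths of order $\ln t$. Otherwise the perturbation acts only through its mass $c_+-c_-$.

For $J=0$, formula \eqref{pos} is what Laplace's method extracts from the Hopf-Cole formula \cite{Hopf}. The difficulty
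for $J\neq0$ is that $J$ is not a small error at the scale of the layer. In Section \ref{secpos} we show that the
Hopf-Cole formula, started at a large time and with $\Lambda$ in place of the square, gives $U$ up to an error which is
small uniformly in space and time. One consequence is the exact range in which $J$ is negligible, to be compared with
the condition $\alpha>\frac23$ of \cite{GMP}.

\begin{proposition}\label{propJ}
Let $u_0$ be as in Theorem \ref{thpos}, with $\kappa_\pm>0$, and let $u_B$ be the solution of the viscous Burgers equation
with the same datum. If $\alpha>\frac12$, then
\begin{equation}\label{negl}
t^{\frac\alpha{1+\alpha}}\|(u-u_B)(\cdot,t)\|_{L^\infty(\R)}\to0 .
\end{equation}
If $J(u)=\gamma u^n+O(u^{n+1})$ with $\gamma\neq0$ and $n\geqslant3$, then \eqref{negl} holds if and only if
$\alpha>\frac1{n-1}$.
\end{proposition}

Let us finally relate \eqref{pos} to the formulation of \cite{GMP}, where $J=0$, $\kappa_\pm>0$ and $\Sigma=\{\sigma\}$.
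By \cite[Proposition 1.3]{GMP}, for small $\eps$ there are a function $\hh_\eps$ and a point $z_c(\eps)\to\sigma$ such that
\begin{equation}\label{heps}
\frac\alpha{1+\alpha}\hh_\eps+\Big(\frac z{1+\alpha}-\hh_\eps\Big)\hh_\eps'+\eps\hh_\eps''=0,\qquad
\lim_{z\to\pm\infty}|z|^\alpha\hh_\eps=\kappa_\pm,\qquad
\lim_{\eps\to0}\|\hh_\eps-H_{\eps,z_c(\eps)}\|_{L^\infty}=0 .
\end{equation}
The corrector of mass $M$ used there is, up to $o(1)$ in $L^\infty$,
$\mathfrak u_M:=S_\sigma\big(\cdot-\frac M{h_l-h_r}\big)-S_\sigma$.

\begin{proposition}\label{propGMP}
Let $J=0$, $\kappa_\pm>0$, $\alpha\in\,]0,1[$, $T$ large and $f_0\in L^1\cap L^\infty(\R)$. The solution with
$u(x,T)=T^{-\beta}\hh_{\eps(T)}(x/\ell(T))+f_0(x)$ satisfies
\[
\sup_{z\in\R}\Big|t^\beta u(\ell(t)z,t)-\hh_{\eps(t)}(z)-\mathfrak u_M\Big(\frac{z-z_c(\eps(t))}{\eps(t)}\Big)\Big|\to0
\]
if and only if $M=\int_\R f_0+\Delta$, where, with $\lambda_i:=\Phi''(y_i)$,
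\[
\Delta:=\int_0^1\Big(1-s^{\frac{1-\alpha}{1+\alpha}}\Big)
\Big(\frac{\lambda_r}{1+s\lambda_r}-\frac{\lambda_l}{1+s\lambda_l}\Big)ds<0 .
\]
\end{proposition}

This is \cite[Theorem 1.4]{GMP} for all $\alpha$ and without smallness, but with one correction: that statement has
$M=\int f_0$. The constant $\Delta$ is produced by the term $\eps\partial_\eps\hh_\eps$. The discrepancy seems to come from
equation (3.1) of \cite{GMP}, where the source term should carry a factor $t^{\frac{2\alpha}{1+\alpha}}$. It affects neither
the decay rate nor the limit $h$. Proposition \ref{propGMP} is proved in Appendix \ref{app}, the only place where we rely on
a result of \cite{GMP}.

\subsection{Some remaining problems}

We do not locate the layers when $q\neq2$. We do not treat the odd flux with $\kappa_+\kappa_-<0$ either. In that case a shock
can be characteristic on one side \cite{DIQ}, and formula \eqref{HL} is not available. It would also be interesting to
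have a rate in \eqref{conv} for well localized perturbations.

\section{Construction of the profile and decay estimates}

We first establish the properties of $h$ announced above. We then introduce the backward diffusion and use it to prove
Theorem \ref{thdecay}. The letters $C,c$ denote positive constants which may change from line to line.

\subsection{Properties of $h$}

Let $Y(z)$ be the set of minimizers in \eqref{HL}, and $\Sigma$ the set of $z$ for which it has more than one element.

\begin{lemma}\label{lemh}
The set $\Sigma$ has at most two points, and $Y(\sigma)=\{y_l,y_r\}$ with $y_l<y_r$ for $\sigma\in\Sigma$. The function $V$ is
Lipschitz and $V-\Phi$ is bounded. Outside of $\Sigma$, $h(z)=(F^*)'(z-y)$ where $Y(z)=\{y\}$. This function is continuous
there, tends to $0$ at $\pm\infty$, and $h(\sigma^-)=h_l>h_r=h(\sigma^+)$.

If $\kappa_+\kappa_-\neq0$, then $\Sigma$ has two points when $\kappa_-<0<\kappa_+$; otherwise it has one point and $0$ is
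never a minimizer. If in addition $q=2$, then $1+\Phi''(y)>0$ at every minimizer $y\neq0$.
\end{lemma}

\begin{proof}
The function $\Phi$ is H\"older continuous with exponent $1-\alpha$, so $Y(z)\neq\emptyset$, and for $y\in Y(z)$,
\[
F^*(z-y)\leqslant\Phi(z)-\Phi(y)\leqslant C|z-y|^{1-\alpha}.
\]
Hence $|z-y|\leqslant C$, $V$ is Lipschitz and $V-\Phi$ is bounded. The first inequality then gives $z-y\to0$ when
$|z|\to+\infty$. The graph of $Y$ is closed. If $z<z'$, $y\in Y(z)$ and $y'\in Y(z')$, then
$F^*(z-y)+F^*(z'-y')\leqslant F^*(z-y')+F^*(z'-y)$, and the strict convexity of $F^*$ imposes $y\leqslant y'$.

For $\pm y>0$, the derivative of $F^*(z-y)+\Phi(y)$ has the sign of $G(y)-z$, where
\[
G(y):=y+F'(\kappa_\pm)|y|^{-\alpha(q-1)}.
\]
On each half line, $G$ is the identity, or strictly convex, or strictly concave. There are thus at most two critical points
on it, and so at most one minimizer. If $0\in Y(z)$, then $\kappa_-\leqslant0\leqslant\kappa_+$, because $|y|^{1-\alpha}$
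dominates $|y|$ near $0$. In that case $\Phi\geqslant0$, and no $y\neq0$ with $yz\leqslant0$ is a minimizer. Therefore $Y(z)$
has at most two elements, with different signs in $\{-1,0,1\}$. As the sign is nondecreasing in $z$, $\Sigma$ has at most two
points. Since $F^*(\cdot-y)+\Phi(y)$ touches $V$ from above at $z$, we have $V'(z)=(F^*)'(z-y)$ wherever $V$ is
differentiable. The continuity and the one-sided limits of this expression follow from the closed graph and the monotonicity.

If $\kappa_+\kappa_-\neq0$, a minimizer $y\neq0$ satisfies $|\Phi'(y)|=|(F^*)'(z-y)|\leqslant C$, so $|y|\geqslant c$. The
three sets of $z$ having a negative, zero, or positive minimizer are then closed, ordered, and cover $\R$. The first and the
last are not empty. The second is empty unless $\kappa_-<0<\kappa_+$, in which case $Y(0)=\{0\}$. This gives the number of
jumps. Finally, for $q=2$ we have $G'=1+\Phi''$. If $G'$ vanished at a minimizer, $G-z$ would have the same strict sign on both
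sides of it, which is impossible.
\end{proof}

\subsection{The primitive and the backward diffusion}

We recall some consequences of the maximum principle and of Schauder estimates \cite{Lie}, which do not use \eqref{flux}.
Problem \eqref{eq} has a unique bounded mild solution, $\sup_xu$ is nonincreasing and $\inf_xu$ is nondecreasing. For every
$t_0>0$, the functions $u,\partial_xu,\partial_x^2u,\partial_tu$ are bounded and uniformly H\"older continuous on
$\R\times[t_0,+\infty[$. The function
\begin{equation}\label{duhamel}
U(\cdot,t)=e^{t\partial_x^2}U_0-\int_0^te^{(t-s)\partial_x^2}f(u(\cdot,s))\,ds
\end{equation}
satisfies $\partial_xU=u$ and
\begin{equation}\label{HJ}
\partial_tU+f(\partial_xU)-\partial_x^2U=0 .
\end{equation}
The difference of two solutions of \eqref{HJ} which are Lipschitz in $x$ solves a linear equation with a bounded drift, so the
comparison principle holds. Comparing $U$ with its translates, we see that \eqref{holder} propagates:
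\begin{equation}\label{holdert}
|U(x,t)-U(y,t)|\leqslant K|x-y|^{1-\alpha}\quad\text{for all }t\geqslant0 .
\end{equation}
With $\mathcal L:=\partial_t+f'(u)\partial_x-\partial_x^2$, we have for $t>0$, in the classical sense,
\begin{equation}\label{Lid}
\mathcal Lu=0,\qquad\mathcal L(\partial_tU)=0,\qquad\mathcal LU=uf'(u)-f(u),\qquad\mathcal L(u^2)=-2(\partial_xu)^2 .
\end{equation}
The second identity follows from Schauder estimates for the difference quotients of $U$ in time.

Given $(x,t)$, let $(X_r)_{0\leqslant r\leqslant t}$ be a weak solution of
\[
dX_r=-f'(u(X_r,t-r))\,dr+\sqrt2\,dB_r,\qquad X_0=x,
\]
where $B$ is a Brownian motion. It exists by Girsanov's theorem, the drift being bounded. It\^o's formula gives
\begin{equation}\label{ito}
\psi(x,t)=\E\,\psi(X_r,t-r)+\E\int_0^r(\mathcal L\psi)(X_{r'},t-r')\,dr'
\end{equation}
for $r<t$ and each of the four functions $\psi$ in \eqref{Lid}. For $\psi=U$ we may let $r\to t$, since $\mathcal LU$ is
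bounded and $U$ is continuous up to $t=0$ and Lipschitz in $x$.

\subsection{Proof of Theorem \ref{thdecay}}

\begin{lemma}\label{lemU}
If \eqref{decay} holds, then $\|U(\cdot,t)-U_0\|_{L^\infty}\leqslant C\ell(t)^{1-\alpha}$ for $t\geqslant1$.
\end{lemma}

\begin{proof}
Let $t\geqslant1$ and $d:=c\,\delta(t)^{2-2q}$ with $c\leqslant\frac12$. Since $\alpha(q-1)<1$, we have $d\leqslant t/2$. On
$[t-d,t]$ we thus have $|u|\leqslant C\delta(t)$ and $|f'(u)|\leqslant C\delta(t)^{q-1}$. By Duhamel's formula for
$\partial_tu-\partial_x^2u=-f'(u)\partial_xu$, the finite quantity
$N:=\sup_{0<s\leqslant d}\sqrt s\,\|\partial_xu(\cdot,t-d+s)\|_{L^\infty}$ satisfies
$N\leqslant C\delta+C\delta^{q-1}\sqrt d\,N$. For $c$ small we obtain $\|\partial_xu(\cdot,t)\|_{L^\infty}\leqslant C\delta^q$.
Hence $|\partial_tU|\leqslant C\delta^q=C\ell^{1-\alpha}/t$. We integrate this from $1$ to $t$, and note that
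$U(\cdot,1)-U_0$ is bounded by \eqref{duhamel}.
\end{proof}

Assume \eqref{decay}. If $|I|\geqslant1$, we choose $t$ such that $\ell(t)=|I|$, and Lemma \ref{lemU} gives
$|\int_Iu_0|\leqslant C\ell^{1-\alpha}+C\ell\delta\leqslant C|I|^{1-\alpha}$. For $|I|\leqslant1$ we use that $u_0$ is
bounded. This proves \eqref{holder}.

\medskip
Conversely, assume \eqref{holder}. We first show that $\|u(\cdot,t)\|_{L^\infty}\to0$. Let
$\mu:=\lim_{t\to+\infty}\sup_xu(x,t)$, and take $t_n\to+\infty$ and $x_n$ with $u(x_n,t_n)\to\mu$. A subsequence of
$u(x_n+\cdot,t_n+\cdot)$ converges locally uniformly to a classical solution on $\R^2$, which is at most $\mu$ and equals $\mu$
at the origin. By the strong maximum principle it is equal to $\mu$ at time $0$. Then \eqref{holdert} gives
$|\mu|L\leqslant KL^{1-\alpha}$ for all $L>0$, so $\mu=0$. The same argument applies to $\inf_xu$.

After a translation in time, which preserves \eqref{holdert}, we may therefore assume by \eqref{flux} that
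\[
f(u)\geqslant0,\qquad uf'(u)-f(u)\geqslant c|u|^q,\qquad|f'(u)|\leqslant2|u|^{q-1}
\]
everywhere. Fix $x\in\R$ and $t\geqslant1$, and define $A\geqslant0$ by
\[
(A\delta(t))^q=\frac1t\,\E\int_0^t|u(X_r,t-r)|^q\,dr .
\]
Formula \eqref{ito} with $\psi=u$ and Jensen's inequality give $|u(x,t)|\leqslant A\delta$. By H\"older's inequality and
$\sqrt t\leqslant\ell$,
\[
\E|X_t-x|\leqslant2t(A\delta)^{q-1}+\sqrt{2t}\leqslant C\ell\,(1+A^{q-1}).
\]
Since $f(u)\geqslant0$, \eqref{duhamel} and \eqref{holdert} give $U(x,t)\leqslant U(x,0)+Ct^{\frac{1-\alpha}2}$. Formula
\eqref{ito} with $\psi=U$ now yields
\[
cA^q\ell^{1-\alpha}=ct(A\delta)^q\leqslant U(x,t)-\E\,U(X_t,0)\leqslant C\ell^{1-\alpha}(1+A^{q-1})^{1-\alpha}.
\]
As $(q-1)(1-\alpha)<q$, we conclude that $A\leqslant C$, which is \eqref{decay}. \qed

\section{Stability of the profile}\label{secstab}

In this section we prove Theorem \ref{thbasin}. The main step is Lemma \ref{lemkey}, which turns the equation into a first
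order ODE up to a small error.

\subsection{The rescaled equation}

Assume \eqref{basin}. Since $u_0$ is bounded and $\Phi$ is H\"older continuous, \eqref{holder} holds, and so does
\eqref{decay}. For large $t$, with $\ell,\delta,\eps$ evaluated at $t$, we define for $s\in[0,1]$
\[
\mathcal V_t(z,s):=\ell^{\alpha-1}U(\ell z,ts),\qquad v_t(z,s):=\partial_z\mathcal V_t=\delta^{-1}u(\ell z,ts),\qquad
f_\delta(p):=\delta^{-q}f(\delta p),
\]
where the index $t$ is a parameter. Then
\begin{equation}\label{HJr}
\partial_s\mathcal V_t+f_\delta(v_t)=\eps\,\partial_zv_t,\qquad|v_t(z,s)|\leqslant Cs^{-\beta}.
\end{equation}
By \eqref{flux}, $f_\delta\to F$ in $C^1_{\rm loc}$. Moreover $|f'(p)|\leqslant C|p|^{q-1}$ on the range of $u$. Hence
\[
e_t(s):=\sup_{z\in\R}\Big(|f_\delta(v_t)-F(v_t)|+(1+|v_t|)\,|f_\delta'(v_t)-F'(v_t)|\Big)(z,s)
\]
tends to $0$ for each $s>0$, and is at most $Cs^{-q\beta}$. Since $q\beta<1$, we get
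\begin{equation}\label{err}
\int_0^1e_t(s)\,ds\to0\quad\text{when }t\to+\infty .
\end{equation}

\subsection{Limits of $(v_t,\eps\partial_zv_t)$}

We set $P(z):=\{h(z)\}$ for $z\in\R\setminus\Sigma$, $P(\sigma):=\{h_l,h_r\}$ for $\sigma\in\Sigma$, and $P(\pm\infty):=\{0\}$.

\begin{lemma}\label{lemkey}
Let $t_n\to+\infty$ and $z_n\to z\in[-\infty,+\infty]$. There is a probability measure $\nu$ on $P(z)$ such that, along a
subsequence,
\[
v_{t_n}(z_n,1)\to\int p\,d\nu,\qquad\eps(t_n)\,\partial_zv_{t_n}(z_n,1)\to F\Big(\int p\,d\nu\Big)-\int F(p)\,d\nu .
\]
\end{lemma}

\begin{proof}
We drop the index $t_n$. The functions $W_n(\xi):=\mathcal V(z_n-\xi,0)-\mathcal V(z_n,0)$ are H\"older continuous with
exponent $1-\alpha$ and constant $K$. By \eqref{basin} they converge locally uniformly to $W(\xi):=\Phi(z-\xi)-\Phi(z)$ if
$z\in\R$, and to $W:=0$ if $z=\pm\infty$. Let $\mu$ be the minimum of $F^*+W$ and $\Xi$ the set of its minimizers. In all cases
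$(F^*)'(\Xi)=P(z)$.

\medskip
\emph{Step 1. Upper bound.} Take $\xi\in\Xi$. By \eqref{HJr} and Young's inequality,
\[
(\partial_s+\xi\partial_z-\eps\partial_z^2)\mathcal V=\xi v-f_\delta(v)\leqslant F^*(\xi)+e(s).
\]
Applying It\^o's formula along $z_n-r\xi+\sqrt{2\eps}B_r$, and then \eqref{err}, we find
\begin{equation}\label{upper}
\mathcal V(z_n,1)-\mathcal V(z_n,0)\leqslant F^*(\xi)+\E\,W_n(\xi-\sqrt{2\eps}B_1)+o(1)=\mu+o(1).
\end{equation}

\emph{Step 2. The backward paths are almost optimal.} In the rescaled variables, the backward diffusion reads
$dX_r=-f_\delta'(v(X_r,1-r))dr+\sqrt{2\eps}\,dB_r$, $X_0=z_n$. We put
\[
p_r:=v(X_r,1-r),\qquad\xi_r:=F'(p_r),\qquad\bar\xi:=\int_0^1\xi_r\,dr .
\]
By \eqref{HJr}, $|\bar\xi|\leqslant C$, and $|p_r|+|\xi_r|\leqslant C$ for $r\leqslant\frac12$. By \eqref{err},
$X_1=z_n-\bar\xi+\sqrt{2\eps}B_1+o(1)$, with a deterministic bound on the last term. Since $pF'(p)-F(p)=F^*(F'(p))$, formula
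\eqref{ito} for $\mathcal V$ and \eqref{err} give
\[
\mathcal V(z_n,1)-\mathcal V(z_n,0)=\E\Big(\int_0^1F^*(\xi_r)\,dr+W(\bar\xi)\Big)+o(1).
\]
Together with \eqref{upper}, and since $\int_0^1(\xi_r-\bar\xi)dr=0$, this shows that
\[
\E\int_0^1\big(F^*(\xi_r)-F^*(\bar\xi)-(F^*)'(\bar\xi)(\xi_r-\bar\xi)\big)dr
+\E\big(F^*(\bar\xi)+W(\bar\xi)-\mu\big)\leqslant o(1).
\]
Both integrands are continuous and nonnegative functions of $(\xi_r,\bar\xi)$. The first vanishes only if $\xi_r=\bar\xi$, the
second only if $\bar\xi\in\Xi$. Choose $r$ uniformly in $[0,\frac12]$, independently of the path. As $\xi_r$ and $\bar\xi$ stay
in a compact set, $\dist(\xi_r,\Xi)\to0$ in probability. Along a subsequence, the law of $p_r=(F^*)'(\xi_r)$ therefore converges
to a probability measure $\nu$ carried by $P(z)$.

\medskip
\emph{Step 3. The two martingales.} We apply \eqref{ito} to $v$ and to $\partial_s\mathcal V=\eps\partial_zv-f_\delta(v)$, and
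average over $r\in[0,\frac12]$:
\[
v(z_n,1)=2\,\E\int_0^{1/2}p_r\,dr,\qquad
\big(\eps\partial_zv-f_\delta(v)\big)(z_n,1)=2\,\E\int_0^{1/2}\big(\eps\partial_zv(X_r,1-r)-f_\delta(p_r)\big)dr .
\]
Formula \eqref{ito} for $v^2$ gives $2\eps\,\E\int_0^{1/2}(\partial_zv)^2(X_r,1-r)\,dr\leqslant\E\,p_{1/2}^2\leqslant C$. By the
Cauchy-Schwarz inequality, the term $\eps\partial_zv$ contributes $O(\sqrt\eps)$ to the last integral above. It remains to pass
to the limit, using that $f_\delta\to F$ locally uniformly.
\end{proof}

\subsection{End of the proof of Theorem \ref{thbasin}}

\subsubsection{From (i) to (ii)}

We now write $v_t(z)$ for $v_t(z,1)$, and $h(\pm\infty)=0$. If $\nu$ is carried by $\{h_l,h_r\}$, then
$F(\int p\,d\nu)-\int F\,d\nu=\Gamma_\sigma(\int p\,d\nu)$. Since Lemma \ref{lemkey} applies to every subsequence, we have for
$t_n\to+\infty$:
\begin{enumerate}
\item[(a)] if $z_n\to z\in[-\infty,+\infty]\setminus\Sigma$, then $v_{t_n}(z_n)\to h(z)$;
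\item[(b)] if $\sigma\in\Sigma$ and $\rho_n\to0$, then $\dist(v_{t_n},[h_r,h_l])$ and
$\eps(t_n)v_{t_n}'-\Gamma_\sigma(v_{t_n})$ tend to $0$ uniformly on $[\sigma-\rho_n,\sigma+\rho_n]$.
\end{enumerate}
For $\sigma\in\Sigma$, fix $\rho>0$ such that $[\sigma-\rho,\sigma+\rho]$ contains no other jump, $h>S_\sigma(0)$ on
$[\sigma-\rho,\sigma[$, and $h<S_\sigma(0)$ on $]\sigma,\sigma+\rho]$. By (a), for large $t$ there is a point $\zeta_\sigma(t)$
of this interval where $v_t=S_\sigma(0)$. By (a) again, $\zeta_\sigma(t)\to\sigma$.

Suppose that $|v_{t_n}-H_{\eps(t_n),\zeta(t_n)}|(z_n)\geqslant c>0$ for some $t_n\to+\infty$ and $z_n\to z\in[-\infty,+\infty]$.
By (a), $z=\sigma\in\Sigma$. We set
\[
w_n(y):=v_{t_n}\big(\zeta_\sigma(t_n)+\eps(t_n)y\big),\qquad y_n:=\frac{z_n-\zeta_\sigma(t_n)}{\eps(t_n)} .
\]
Since $H_{\eps(t_n),\zeta(t_n)}(z_n)=S_\sigma(y_n)+o(1)$, we have $|w_n-S_\sigma|(y_n)\geqslant c/2$ for large $n$. By (b),
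$w_n'=\Gamma_\sigma(w_n)+o(1)$ uniformly on $|y|\leqslant|y_n|+\eps(t_n)^{-1/2}$. As $w_n(0)=S_\sigma(0)$, Gronwall's lemma
shows that $w_n\to S_\sigma$ locally uniformly. Hence $|y_n|\to+\infty$. We treat the case $y_n\to+\infty$, the other one being
symmetric.

Fix $R>0$. We have $\Gamma_\sigma(S_\sigma(R))<0$. So for large $n$, $w_n(R+1)<S_\sigma(R)$, and $w_n'<0$ at any point of
$[R+1,y_n]$ where $w_n=S_\sigma(R)$. Therefore $w_n(y_n)\leqslant S_\sigma(R)$. On the other hand, $w_n(y_n)\geqslant h_r-o(1)$
by (b). Since $R$ is arbitrary, $w_n(y_n)\to h_r=\lim S_\sigma(y_n)$. This contradiction proves \eqref{conv}.

\subsubsection{From (ii) to (i)}

Property (ii) implies \eqref{decay}, so Lemma \ref{lemU} applies. It also implies that $v_t$ is bounded and tends to $h$
uniformly outside of any neighborhood of $\Sigma$. Fix $A>1$. For any interval with $|I|\leqslant A\ell(t)$,
\[
\Big|\int_I(u_0-\Phi')\Big|\leqslant2\|U(\cdot,t)-U_0\|_{L^\infty}+\ell^{1-\alpha}\int_{I/\ell}|v_t-h|
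+2\ell^{1-\alpha}\|V-\Phi\|_{L^\infty}\leqslant(C+o_{t\to+\infty}(1))\,\ell^{1-\alpha},
\]
uniformly in $I$, with $C$ independent of $A$. Taking $L=A\ell(t)$, we find
\[
\limsup_{L\to+\infty}L^{\alpha-1}\sup_{|I|\leqslant L}\Big|\int_I(u_0-\Phi')\Big|\leqslant CA^{\alpha-1},
\]
and we let $A\to+\infty$. \qed

\subsection{The odd flux}\label{secodd}

Let $f(u)=|u|^{q-1}u/q$, with $q,\alpha$ as in \eqref{flux}, and let $u_0$ be bounded with
$|x|^\alpha u_0\to\kappa_\pm\geqslant0$. Denote by $u^\pm\geqslant0$ the solutions with data $\max(\pm u_0,0)$. Since $f$ is odd,
$-u^-\leqslant u\leqslant u^+$. Both $u^+$ and $u^-$ also solve the equation with flux $F$. Thus $u^+\leqslant Ct^{-\beta}$ by
Theorem \ref{thdecay}, and $\|u^-\|_{L^\infty}=o(t^{-\beta})$ by Theorem \ref{thbasin} with zero tails. It follows that
\eqref{HJr} holds for $u$, and that $e_t(s)\to0$ for each $s>0$, because $f_\delta=F$ on $[0,+\infty[$. This gives \eqref{err}.
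The proof that (i) implies (ii) used \eqref{flux} only through \eqref{HJr} and \eqref{err}, so \eqref{conv} holds.

\section{Position of the layers}\label{secpos}

We prove here Theorem \ref{thpos} and Proposition \ref{propJ}. We have $q=2$, hence $\beta<\frac12$, $\ell=t\delta$ and
$\eps\ell\delta=1$. Since $U_0-\Phi$ is bounded, \eqref{basin} holds, and with it \eqref{decay}, \eqref{conv} and
\eqref{holdert}.

For large times, $u$ only sees the flux near $0$. Multiplying $J=f-\frac{u^2}2$ by a cutoff at a small scale, we may then assume
that $f$ is smooth on $\R$, that $\frac12\leqslant f''\leqslant2$ and that $|f''(p)-1|\leqslant C|p|$. Its Legendre transform
satisfies
\begin{equation}\label{Lambda}
\Lambda(0)=\Lambda'(0)=0,\qquad\tfrac12\leqslant\Lambda''\leqslant2,\qquad|\Lambda''(\xi)-1|\leqslant C|\xi| .
\end{equation}

\subsection{An approximate Hopf-Cole formula}

For large $T$ and for $\tau>0$, we define
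\[
\phi(y):=\tau\Lambda\Big(\frac{x-y}\tau\Big)+U(y,T),\qquad
I_T(x,\tau):=\frac1{\sqrt{4\pi\tau}}\int_\R e^{-\phi(y)/2}dy,\qquad
N(\tau):=\frac1{\sqrt{4\pi\tau}}\int_\R e^{-\frac\tau2\Lambda(y/\tau)}dy .
\]
By \eqref{Lambda} and dominated convergence, $N(\tau)\to1$ when $\tau\to+\infty$. The next result uses no information on the
bounded datum other than \eqref{holder}.

\begin{proposition}\label{propHC}
The quantity $\displaystyle\eta_T:=\limsup_{\tau\to+\infty}\,\sup_{x\in\R}|U(x,T+\tau)+2\ln I_T(x,\tau)|$ tends to $0$ when
$T\to+\infty$.
\end{proposition}

\begin{proof}
We obtain barriers for \eqref{HJ} by letting the exponent $\frac12$ vary with time. For $k\in[\frac14,1]$ and $\tau\geqslant2$,
let
\[
\Psi(x,\tau,k):=-\frac1k\ln\Big(\sqrt{\frac k{2\pi\tau}}\int_\R e^{-k\phi(y)}dy\Big),
\]
so that $\Psi(x,\tau,\frac12)=-2\ln I_T$. We denote by $\langle\cdot\rangle$ the average for the probability density
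$\varrho:=e^{-k\phi}/\int e^{-k\phi}$, and we write
\[
\xi:=\frac{x-y}\tau,\qquad p:=\Lambda'(\xi),\qquad\Var:=\langle(p-\langle p\rangle)^2\rangle .
\]
The constants below do not depend on $T,x,\tau,k$.

\medskip
\emph{Step 1. Estimates on $\varrho$.} By \eqref{holdert} and \eqref{Lambda}, $\phi(y)-\phi(x)\leqslant C$ for
$|y-x|\leqslant1$, and for a large constant $A$,
\[
\phi(y)-\phi(x)\geqslant\frac{\tau\xi^2}4-K|\tau\xi|^{1-\alpha}\geqslant\frac{\tau\xi^2}8\quad\text{if }
|\xi|\geqslant A\tau^{-\beta}.
\]
In this last region $\tau\xi^2\geqslant A^2\tau^{1-2\beta}$, and $1-2\beta>0$. Therefore
\begin{equation}\label{tails}
\big\langle(1+\xi^2)\mathbf 1_{|\xi|\geqslant A\tau^{-\beta}}\big\rangle\leqslant C\tau^{-2},\qquad
\langle\xi^2\rangle+\langle p^2\rangle\leqslant C\tau^{-2\beta}.
\end{equation}
At a minimum point $y_*$ of $\phi$ we have $|\xi|\leqslant A$. Thus $|\phi'|\leqslant C$ on $[y_*-1,y_*+1]$, which implies
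$\varrho\leqslant C$. The entropy $\Ent:=-\int\varrho\ln\varrho$ is then at least $-C$. Gaussians maximize the entropy for a given
variance, so $\Ent\leqslant\frac12\ln(2\pi e\tau^2\langle\xi^2\rangle)\leqslant C\ln\tau$. We deduce that
\begin{equation}\label{dk}
|\partial_k\Psi|=\Big|\frac{\Ent}{k^2}-\partial_k\Big(\frac1{2k}\ln\frac k{2\pi\tau}\Big)\Big|\leqslant C\ln\tau .
\end{equation}

\emph{Step 2. The barriers.} We have $\partial_x\phi=p$ and $\partial_\tau\phi=\Lambda(\xi)-\xi\Lambda'(\xi)=-f(p)$. At fixed $k$,
this gives
\[
\partial_x\Psi=\langle p\rangle,\qquad\partial_x^2\Psi=\frac{\langle\Lambda''(\xi)\rangle}\tau-k\Var,\qquad
\partial_\tau\Psi=\frac1{2k\tau}-\langle f(p)\rangle,
\]
and therefore
\begin{equation}\label{res}
\partial_\tau\Psi+f(\partial_x\Psi)-\partial_x^2\Psi
=k\Var-\big(\langle f(p)\rangle-f(\langle p\rangle)\big)+\frac1\tau\Big(\frac1{2k}-\langle\Lambda''(\xi)\rangle\Big).
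\end{equation}
We expand $f$ to second order at $\langle p\rangle$. Between $p$ and $\langle p\rangle$, we have
$|f''-1|\leqslant C\tau^{-\beta}$ if $|\xi|\leqslant A\tau^{-\beta}$, and $|f''-1|\leqslant1$ in any case. With \eqref{tails} and
\eqref{Lambda}, we obtain for some constant $C_1$
\[
\Big|\langle f(p)\rangle-f(\langle p\rangle)-\frac12\Var\Big|\leqslant C_1\tau^{-\beta}\Var+C\tau^{-2},\qquad
|\langle\Lambda''(\xi)\rangle-1|\leqslant C\tau^{-\beta}.
\]
For $\tau\geqslant\tau_1$ with $\tau_1$ large, define $\Psi_\pm(x,\tau):=\Psi(x,\tau,\frac12\pm C_1\tau^{-\beta})$. With this choice,
the terms of \eqref{res} containing $\Var$ have the sign $\pm$. The dependence of $k$ on $\tau$ is controlled by \eqref{dk}, and
we get
\[
\pm\big(\partial_\tau\Psi_\pm+f(\partial_x\Psi_\pm)-\partial_x^2\Psi_\pm\big)\geqslant-C\tau^{-1-\beta}\ln\tau,\qquad
|\Psi_\pm+2\ln I_T|\leqslant C\tau^{-\beta}\ln\tau .
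\]
The first error is integrable in time and $\partial_x\Psi_\pm$ is bounded. By the comparison principle, for all
$\tau\geqslant\tau_1$,
\[
\sup_x|U(x,T+\tau)+2\ln I_T(x,\tau)|\leqslant\sup_x|U(x,T+\tau_1)+2\ln I_T(x,\tau_1)|+C\tau_1^{-\beta}\ln\tau_1 .
\]

\emph{Step 3. Conclusion.} Fix $\tau_1$ and let $T\to+\infty$. The Lipschitz constant of $U(\cdot,T)$ tends to $0$ by
\eqref{decay}. Hence, uniformly in $x$, $U(x,T+\tau_1)-U(x,T)\to0$ by Duhamel's formula, and
$U(x,T)+2\ln I_T(x,\tau_1)\to2\ln N(\tau_1)$ by dominated convergence. Thus
\[
\limsup_{T\to+\infty}\eta_T\leqslant2|\ln N(\tau_1)|+C\tau_1^{-\beta}\ln\tau_1,
\]
and we let $\tau_1\to+\infty$.
\end{proof}

\subsection{Asymptotics of $I_T$ near a jump}

\begin{lemma}\label{lemc}
For every $T\geqslant0$, $U(x,T)-\Phi(x)\to c_\pm$ when $x\to\pm\infty$. If $\kappa_-<0<\kappa_+$, then
$m_T:=\int_\R e^{-U(x,T)/2}dx$ is finite, and it has a limit $m\in\,]0,+\infty[$ when $T\to+\infty$.
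\end{lemma}

\begin{proof}
When $|x_0|\to+\infty$, $U_0(x_0+\cdot)-U_0(x_0)\to0$ locally uniformly. Together with \eqref{holder}, this shows that for any
$\eta>0$ and $|x_0|$ large enough,
\[
|U_0(x)-U_0(x_0)|\leqslant\eta\sqrt{1+(x-x_0)^2}\quad\text{for all }x\in\R .
\]
We view \eqref{HJ} as a linear equation with the bounded drift $f(u)/u$. The function $\eta\big(\sqrt{1+(x-x_0)^2}+Ct\big)$ is a
supersolution, so $|U(x_0,T)-U_0(x_0)|\leqslant\eta(1+CT)$. This is the first claim.

If $\kappa_-<0<\kappa_+$, then $\Phi(x)\geqslant c|x|^{1-\alpha}$ and $m_T$ is finite. By Fubini's theorem,
$\int I_T(x,\tau)dx=N(\tau)m_T$, hence $\limsup_{\tau\to+\infty}|\ln m_{T+\tau}-\ln m_T|\leqslant\eta_T/2$. By Proposition
\ref{propHC}, $\ln m_T$ converges.
\end{proof}

Let $b_i^T$ be defined as $b_i$ in \eqref{pos}, with $(\tau,m_T)$ in place of $(t,m)$. In the next lemma and in subsection
\ref{secend}, $\ell,\delta,\eps$ written without argument are evaluated at $\tau$.

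\begin{lemma}\label{lemlap}
Fix $T$ large and $\sigma\in\Sigma$. When $\tau\to+\infty$ and $z\to\sigma$,
\[
I_T(\ell z,\tau)=(1+o(1))\big(E_l(z)+E_r(z)\big),\qquad
E_i(z):=\exp\Big(-\frac{V_i(z,\delta)}{2\eps}-\frac{b_i^T}2\Big).
\]
\end{lemma}

\begin{proof}
The function $Q:=U(\cdot,T)-\Phi$ is bounded by Lemma \ref{lemc}. Changing $y$ into $\ell y$ gives
\[
I_T(\ell z,\tau)=\frac1{\sqrt{4\pi\eps}}\int_\R\exp\Big(-\frac{\Lambda_\delta(z-y)+\Phi(y)}{2\eps}-\frac{Q(\ell y)}2\Big)dy .
\]
The phase $\Lambda_\delta(z-y)+\Phi(y)$ is at least $\frac14(z-y)^2+\Phi(y)$, and it converges locally uniformly to
$\frac12(\sigma-y)^2+\Phi(y)$. Fix a small $\rho>0$. At distance at least $\rho$ from $y_l$ and $y_r$, the phase is eventually
larger than $\max(V_l,V_r)+c(1+y^2)$. Since $b_i^T=O(\ln\tau)$, this region contributes $o(E_l+E_r)$.

If $y_i\neq0$, the phase converges in $C^3([y_i-\rho,y_i+\rho])$ and is uniformly convex there. Its minimum is $V_i(z,\delta)$, and
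its second derivative at the minimum point tends to $1+\Phi''(y_i)$. Moreover $Q(\ell y)\to c_\pm$ uniformly on this interval. By
Laplace's method, the contribution is $(1+o(1))E_i$.

If $y_i=0$, then $\kappa_-<0<\kappa_+$. In the original variable, the contribution is
\[
\frac{e^{-\Lambda_\delta(z)/(2\eps)}}{\sqrt{4\pi\tau}}\int_{|y|\leqslant\rho\ell}
\exp\Big(-\frac\tau2\Big(\Lambda\Big(\delta z-\frac y\tau\Big)-\Lambda(\delta z)\Big)-\frac{U(y,T)}2\Big)dy .
\]
The first term in the exponential is bounded by $C\delta|y|\leqslant C\rho^\alpha|y|^{1-\alpha}$, while
$U(y,T)\geqslant c|y|^{1-\alpha}-\|Q\|_{L^\infty}$. For $\rho$ small, dominated convergence shows that the integral tends to $m_T$.
The contribution is again $(1+o(1))E_i$.
\end{proof}

\subsection{End of the proof of Theorem \ref{thpos}}\label{secend}

Let $\zeta_\sigma$ be given by Theorem \ref{thbasin}, and let $\zeta_\sigma^*$ be the function in \eqref{pos}. We set
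$x_\sigma(t):=\ell(t)\zeta_\sigma(t)$ and $x_\sigma^*(t):=\ell(t)\zeta_\sigma^*(t)$. Since $S_\sigma$ is Lipschitz and
$\eps(t)\ell(t)=t^\beta$, it is enough to show that $x_\sigma-x_\sigma^*=o(t^\beta)$.

Fix $T$ large, and write $t=T+\tau$ and $z_\tau:=x_\sigma(t)/\ell\to\sigma$. For $q=2$ the viscous shock is explicit:
$S_\sigma(y)=-2\partial_y\ln(e^{-h_ly/2}+e^{-h_ry/2})$. By \eqref{conv}, and since $t/\tau\to1$,
\[
U(\ell(z_\tau+\eps),t)-U(\ell z_\tau,t)\to\int_0^1S_\sigma=-2\ln\Big(\frac12e^{-h_l/2}+\frac12e^{-h_r/2}\Big).
\]
On the other hand, $V_i(z_\tau+\eps,\delta)-V_i(z_\tau,\delta)=\eps(h_i+o(1))$. With $\omega_\tau:=\frac{E_l}{E_l+E_r}(z_\tau)$,
Lemma \ref{lemlap} gives
\[
-2\ln\frac{I_T(\ell(z_\tau+\eps),\tau)}{I_T(\ell z_\tau,\tau)}
=-2\ln\big(\omega_\tau e^{-h_l/2}+(1-\omega_\tau)e^{-h_r/2}\big)+o(1).
\]
The two left-hand sides differ by at most $2\eta_T+o(1)$. As $h_l\neq h_r$, we get
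$|\omega_\tau-\frac12|\leqslant C\eta_T+o(1)$, with $C$ independent of $T$. For $T$ large, $\eta_T$ is small, and taking the
logarithm of $E_l/E_r$ yields
\[
\Big|\frac{(V_l-V_r)(z_\tau,\delta)}\eps-(b_r^T-b_l^T)\Big|\leqslant C\eta_T+o(1).
\]
We recall that $(V_l-V_r)(\cdot,\delta)$ vanishes at $Z_\sigma(\delta)=\sigma+O(\delta)$, and that its derivative is close to
$h_l-h_r>0$. We obtain first $z_\tau-Z_\sigma(\delta)=O(\eps\ln\tau)$, and then
\[
(V_l-V_r)(z_\tau,\delta)=\big(h_l-h_r+O(\delta+\eps\ln\tau)\big)(z_\tau-Z_\sigma(\delta))
=(h_l-h_r)(z_\tau-Z_\sigma(\delta))+o(\eps).
\]
Using Proposition \ref{propHC}, and $m_T\to m$ if one of the $y_i$ is zero, we conclude that
\[
\limsup_{\tau\to+\infty}\tau^{-\beta}|x_\sigma(T+\tau)-x_\sigma^*(\tau)|=o_{T\to+\infty}(1).
\]
The derivative of $x_\sigma^*$ is bounded for large times, so $x_\sigma^*(\tau)$ can be replaced by $x_\sigma^*(T+\tau)$. The
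left-hand side becomes $\limsup_{t\to+\infty}t^{-\beta}|x_\sigma-x_\sigma^*|(t)$. It does not depend on $T$, so it is zero. \qed

\subsection{Proof of Proposition \ref{propJ}}

Write $J(u)=\gamma u^n+O(u^{n+1})$. For the first statement we take $n=3$ and allow $\gamma=0$. Inverting $f'$ gives
$\Lambda'(\xi)=\xi-n\gamma\xi^{n-1}+O(\xi^n)$, so that
$\Lambda_\delta(\xi)=\frac{\xi^2}2-\gamma\delta^{n-2}\xi^n+O(\delta^{n-1})$ in $C^1_{\rm loc}$. The nondegenerate minimum points
move by $O(\delta^{n-2})$, hence $V_i(\sigma,\delta)=V(\sigma)-\gamma h_i^n\delta^{n-2}+O(\delta^{n-1})$, and
\[
d(t):=\frac{Z_\sigma(\delta(t))-\sigma}{\eps(t)}
=\Big(\gamma\,\frac{h_l^n-h_r^n}{h_l-h_r}+o(1)\Big)\,t^{\frac{1-(n-1)\alpha}{1+\alpha}} .
\]
The numbers $b_l,b_r$ are the same for $u$ and $u_B$. By Theorem \ref{thpos}, the quantity in \eqref{negl} is equal to
$\|S_\sigma(\cdot-d(t))-S_\sigma\|_{L^\infty}+o(1)$. It tends to $0$ if and only if $d(t)\to0$. Both statements follow, since
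$h_l>h_r=\Phi'(y_r)>0$. \qed

\appendix
\section{Proof of Proposition \ref{propGMP}}\label{app}

We compute $z_c(\eps)$ up to $o(\eps)$ from \eqref{heps}, and compare the result with \eqref{pos}. Let
$\theta:=\frac{1-\alpha}{1+\alpha}$.

\medskip
\emph{Step 1. The primitive of $\hh_\eps$.} Define $\mathsf V_\eps$ by
$\theta\mathsf V_\eps=\frac z{1+\alpha}\hh_\eps-\frac12\hh_\eps^2+\eps\hh_\eps'$. By \eqref{heps}, $\mathsf V_\eps'=\hh_\eps$, so
\begin{equation}\label{stat}
\theta\mathsf V_\eps-\frac z{1+\alpha}\mathsf V_\eps'+\frac12(\mathsf V_\eps')^2-\eps\mathsf V_\eps''=0 .
\end{equation}
For $z>0$ this reads $(z^{\alpha-1}\mathsf V_\eps)'=(1+\alpha)z^{\alpha-2}(\frac12\hh_\eps^2-\eps\hh_\eps')$. The integral of the
right-hand side over $[z,+\infty[$ is $o(z^{\alpha-1})$, after an integration by parts in the last term. Also,
$z^{\alpha-1}\mathsf V_\eps\to\frac{\kappa_+}{1-\alpha}$. Hence $\mathsf V_\eps-\Phi\to0$ at $+\infty$, and likewise at $-\infty$.

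The datum $u(\cdot,T)$ thus satisfies the assumption of Theorem \ref{thpos}, with $c_+-c_-=\int f_0$. Translating time by $T$
moves the layer by $O(1)=o(t^\beta)$ and multiplies the scales by $1+o(1)$. Therefore \eqref{conv} holds with
\begin{equation}\label{true}
\zeta_\sigma(t)=\sigma+\frac{\eps(t)}{h_l-h_r}\Big(\int_\R f_0+\ln\frac{1+\lambda_r}{1+\lambda_l}\Big).
\end{equation}

\emph{Step 2. Outer expansions.} The minimizers $y_l(z)<0$ and $y_r(z)>0$ extend smoothly, as solutions of $z=y+\Phi'(y)$, to
neighborhoods of $]-\infty,\sigma]$ and $[\sigma,+\infty[$ respectively. Let $V_i(z)$ be the corresponding critical values, and
$\lambda=\Phi''(y_i(z))>-1$. Using $V_i'=\Phi'(y_i)$ and the homogeneity of $\Phi$, we find that $V_i$ solves \eqref{stat} with
$\eps=0$, and that
\begin{equation}\label{ident}
V_i''=\frac\lambda{1+\lambda},\qquad\frac z{1+\alpha}-V_i'=\frac{y_i(1+\lambda)}{1+\alpha},\qquad
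\Big(V_i'-\frac z{1+\alpha}\Big)\frac{d\lambda}{dz}=\lambda .
\end{equation}
In particular, $V_l(\sigma)=V_r(\sigma)$ gives $\frac\sigma{1+\alpha}=\frac{h_l+h_r}2$, which is the relation defining the jump in
\cite{GMP}. By \eqref{ident}, the function
\[
W_i(z):=\int_0^1\frac{s^\theta\lambda}{1+s\lambda}\,ds\qquad\text{solves}\qquad
\theta W_i+\Big(V_i'-\frac z{1+\alpha}\Big)W_i'=\int_0^1\partial_s\Big(\frac{s^{\theta+1}\lambda}{1+s\lambda}\Big)ds=V_i'' .
\]
Its first two derivatives are bounded, so $V_i+\eps W_i$ solves \eqref{stat} up to a uniform error $O(\eps^2)$.

\medskip
\emph{Step 3. Matching.} Fix $R>0$, and let $z_1:=z_c(\eps)+R\eps$ and $\eta:=S_\sigma(R)-h_r=h_l-S_\sigma(-R)$. On
$[z_1,+\infty[$, the function $D:=\mathsf V_\eps-V_r-\eps W_r$ satisfies
\[
\theta D-AD'-\eps D''=O(\eps^2),\qquad A:=\frac z{1+\alpha}-V_r'-\frac12\big(\hh_\eps-V_r'+\eps W_r'\big).
\]
By \eqref{ident}, $\frac z{1+\alpha}-V_r'$ has a positive lower bound, and it equals $\frac{h_l-h_r}2$ at $\sigma$. By
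\eqref{heps}, $|\hh_\eps-V_r'|$ is at most $\frac{h_l-h_r}2+o(1)$, and is $o(1)$ away from $\sigma$. Hence $A\geqslant c>0$ for
small $\eps$, with $c$ independent of $R$. We also have $|D'(z_1)|\leqslant2\eta$ for small $\eps$, and $D=o(z^{1-\alpha})$ at
infinity. For small $\mu>0$, consider
\[
\bar D(z):=C\eps^2+\frac{3\eta\eps}c\,e^{-c(z-z_1)/\eps}+\mu\big((1+z^2)^{\frac{1-\alpha}2}+C\big).
\]
Since $A-\frac z{1+\alpha}$ is bounded, $\bar D\pm D$ are supersolutions of $\theta-A\partial_z-\eps\partial_z^2$ if $C$ is large.
They tend to $+\infty$ at infinity and have a negative derivative at $z_1$. Their minimum is thus interior, and therefore
nonnegative. Letting $\mu\to0$ gives $|D(z_1)|\leqslant C\eps(\eps+\eta)$. The same argument, with a drift of the opposite sign,
bounds $\mathsf V_\eps-V_l-\eps W_l$ at $z_c(\eps)-R\eps$.

By \eqref{heps}, the increment of $\mathsf V_\eps$ between $z_c(\eps)-R\eps$ and $z_c(\eps)+R\eps$ is $\eps R(h_l+h_r)+o(\eps)$. By
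the two bounds above, it is also equal to
\[
(V_r-V_l)(z_c(\eps))+\eps R(h_l+h_r)+\eps(W_r-W_l)(\sigma)+O(\eps\eta)+o(\eps).
\]
Since $\eta\to0$ when $R\to+\infty$, we obtain
\[
z_c(\eps)=\sigma+\eps\,\frac{(W_r-W_l)(\sigma)}{h_l-h_r}+o(\eps).
\]
Up to $o(1)$ in $L^\infty$, the function $\hh_\eps+\mathfrak u_M((\cdot-z_c(\eps))/\eps)$ is $H_{\eps,\zeta}$ with
$\zeta=z_c(\eps)+\frac{\eps M}{h_l-h_r}$. The convergence in Proposition \ref{propGMP} holds if and only if this point agrees with
\eqref{true} up to $o(\eps)$. As $\ln(1+\lambda)=\int_0^1\frac\lambda{1+s\lambda}ds$, this means $M=\int f_0+\Delta$. Finally,
$\Delta<0$ because $\lambda_r<0<\lambda_l$. \qed

\end{document}
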